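\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array,float}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bX}{\bar{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\type}[1]{$(\mathrm{#1})$}
\newcommand{\mm}[2]{\mbox{$(#1\textrm{-}#2)$}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Nonfactorial one-nodal Fano threefolds]{Nonfactorial one-nodal Fano threefolds\\ via Hilbert polynomials}
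\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kuznetsov--Prokhorov classification of nonfactorial Fano threefolds with one node and Picard number~$1$, including its relation to smooth Fano threefolds of Picard number~$2$ and~$3$. The proof rests on one identity between the Hilbert polynomials of the two ends of the associated Sarkisov link.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the classification of Fano threefolds~$X$ with $\Pic(X)\cong\ZZ$ that have a single ordinary double point~$x_0$ and are {\sf nonfactorial}, that is, $\Cl(X)\ne\Pic(X)$.

Two proofs are available. Kuznetsov and Prokhorov~\cite{KP} apply Namikawa's smoothing theorem~\cite{Na} and compare Hodge numbers. They treat separately the hyperelliptic and trigonal threefolds and those with anticanonical base points, and for the remaining ones they study the projection from the node. Cheltsov, Krylov, Martinez-Garcia and Shinder~\cite{CKMS} independently obtained the list of Sarkisov links. They also use a smoothing, and they extract most of the list from the classifications of weak Fano threefolds by Takeuchi, Fukuoka, and Cutrone and Marshburn; see~\cite{Ta22,Fu,CM}. The proof below needs no smoothing theorem, no Hodge numbers, no analysis of the map given by~$|-K_X|$, and no classification of weak Fano threefolds.

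We write $\iota(X)$ for the Fano index and $\g(X)=\frac12(-K_X)^3+1$ for the genus. A smooth Fano threefold has {\sf type}~\mm{\rho}{m} if it is number~$m$ in the Mori--Mukai table~\cite{MM81} for Picard number~$\rho$. A {\sf smoothing} of a Fano threefold with canonical Gorenstein singularities is a flat projective family over a smooth connected pointed curve, with this threefold as the central fiber and smooth Fano threefolds as the other fibers. If these have type~\mm{\rho}{m}, the central fiber is called {\sf smoothable of type}~\mm{\rho}{m}.

\subsection{The classification}

The first two statements are \cite[Theorems~1.1 and~1.2]{KP}.

\begin{theorem}\label{thm:main}
Let $(X,x_0)$ be a nonfactorial $1$-nodal Fano threefold of Picard number~$1$, and put $\hX=\Bl_{x_0}(X)$. Exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\hX$ is a smooth Fano threefold of type~\mm{3}{m}, where $m\in\{2,5,21,31\}$.
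\item[\rm(ii)] $-K_{\hX}$ is nef and big but not ample, and the anticanonical model~$\bX$ of~$\hX$ is smoothable of type~\mm{2}{m}, where
\[
m\in\{1,2,3,4,5,6,7,9,10,12,13,14\}.
\]
\item[\rm(iii)] $-K_{\hX}$ is base point free and not big, $\iota(X)=1$, $\g(X)=2$, and $X\subset\PP(1^4,2,3)$ is the complete intersection of a sextic with a quadric of rank~$4$ in the variables of weight~$1$.
\end{enumerate}
\end{theorem}

The two small resolutions $X_1,X_2$ of~$X$ are related by the Atiyah flop, and each has one $K$-negative extremal contraction~$f_i$. This gives the Sarkisov link
\begin{equation}\label{eq:link}
\vcenter{\xymatrix@R=1.2em{
&&\hX\ar[dl]_{\sigma_1}\ar[dr]^{\sigma_2}\\
&X_1\ar[dl]_{f_1}\ar[dr]\ar@{<-->}[rr]&&X_2\ar[dl]\ar[dr]^{f_2}\\
Z_1&&X&&Z_2.
}}
\end{equation}

\begin{theorem}\label{thm:contractions}
In case~{\rm(ii)} with $m\ge2$, let $X'$ be a smooth fiber of any smoothing of~$\bX$. Then $X'$ has type~\mm{2}{m}. Its extremal contractions $f'_i\colon X'\to Z'_i$ can be numbered so that $f_i$ and~$f'_i$ have the same type and $Z_i$, $Z'_i$ are smooth and deformation equivalent. Their invariants are related as follows.
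\begin{enumerate}
\item[\rm(a)] If $f'_i$ blows up a smooth curve of degree~$d$ and genus~$g$, then $f_i$ blows up a smooth curve of degree~$d-1$ and genus~$g-\iota(Z_i)+1$.
\item[\rm(b)] If $f'_i$ is a conic bundle with discriminant of degree~$d$, then the discriminant of~$f_i$ has degree~$d-1$.
\item[\rm(c)] If $f'_i$ is a del Pezzo fibration of degree~$d$, then $f_i$ has degree~$d+1$.
\end{enumerate}
\end{theorem}

We deduce both theorems from the following explicit statement. In~\cite{KP} it is obtained after them; see Table~2 and Theorem~1.4(a) there.

\begin{theorem}\label{thm:table}
Up to exchanging its sides, the link~\eqref{eq:link} is one of those in Table~\textup{\ref{table}}. The three blocks of the table correspond to cases {\rm(i)--(iii)}. In case~{\rm(ii)}, $\bX$ is a complete intersection in $Z_1\times Z_2$ of divisors of the listed bidegrees, except when $\g(X)=5$. In that case it is a double cover of $\PP^2\times\PP^1$ branched in bidegree~$(4,2)$.
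\end{theorem}

\begin{table}[H]
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{cc|cc|cc|c|c}
\iota(X)&\g(X)&Z_1&f_1&Z_2&f_2&\text{type}&\text{equations of }\bX\\ \hline
3&28&\PP^1&9&\PP^1&9&\mm{3}{31}&\\
2&21&\PP^2&0&\PP^1&8&\mm{3}{21}&\\
1&12&\PP^2&0&\PP^1&5&\mm{3}{5}&\\
1&9&\PP^1&8&\PP^1&4&\mm{3}{2}&\\ \hline
1&12&\PP^3&(0,5)&\PP^3&(0,5)&\mm{2}{12}&(1,1),(1,1),(1,1)\\
1&12&Q^3&(0,5)&\PP^2&3&\mm{2}{13}&(1,1),(1,1)\\
1&12&\rY_5&(0,4)&\PP^1&6&\mm{2}{14}&(1,1)\\
1&10&\PP^3&(2,6)&\PP^2&4&\mm{2}{9}&(1,1),(2,1)\\
1&10&\rY_4&(0,3)&\PP^1&5&\mm{2}{10}&(1,1)\\
1&9&Q^3&(3,7)&\PP^1&5&\mm{2}{7}&(2,1)\\
1&8&\rY_3&(0,2)&\PP^1&4&\mm{2}{5}&(1,1)\\
1&8&\PP^2&5&\PP^2&5&\mm{2}{6}&(2,2)\\
1&7&\PP^3&(7,8)&\PP^1&4&\mm{2}{4}&(3,1)\\
1&6&\rY_2&(0,1)&\PP^1&3&\mm{2}{3}&(1,1)\\
1&5&\PP^2&7&\PP^1&3&\mm{2}{2}&\text{double cover}\\
1&4&\rY_1^{\mathrm s}&\text{point}&\PP^1&2&\mm{2}{1}&(1,1)\\ \hline
1&2&\PP^1&1&\PP^1&1&&
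\end{array}
\]
\caption{The seventeen links}\label{table}
\end{table}

Here $Q^3$ is the smooth quadric, $\rY_d$ is a smooth del Pezzo threefold of degree~$d$, and $\rY_1^{\mathrm s}$ is a del Pezzo threefold of degree~$1$ with one singular point, which $f_1$ blows up. The column~$f_i$ gives the genus and degree of the blown-up curve, the degree of the discriminant, or the degree of the del Pezzo fiber, according as $\dim Z_i$ is $3$, $2$, or~$1$.

We do not repeat the construction of examples, for which see~\cite{KP,CKMS}. Nor do we discuss factorial threefolds, which are the subject of separate theorems in~\cite{KP} and, in genus at least~$6$, of~\cite{BKM}.

\subsection{The idea of the proof}

Let $H_i$ be the ample generator of~$\Pic(Z_i)$ and let $P_i(t)=\chi(Z_i,tH_i)$ be its Hilbert polynomial. Write $-K_X=u_1H_1+u_2H_2$ with $u_i\in\QQ_{>0}$. The $\QQ$-divisors $-u_1H_1$ and~$-u_2H_2$ add up to the canonical class, so by Serre duality their Euler characteristics are opposite. After the correction for the flop this reads
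\begin{equation}\label{eq:key}
P_1(-u_1)+P_2(-u_2)=\frac{\nu-\nu^3}{6},
\end{equation}
where $\nu>0$ is the degree of~$u_1H_1$ on the flopping curve of~$X_1$. The right side is less than~$\frac1{12}$. On the other hand, if $Z_i$ is a projective space, $Q^3$, or~$\rY_d$, then $P_i(-u)>\frac1{12}$ for $0<u\le\frac23$. Together with similar estimates for the other targets, this forces the~$u_i$ to be integers and $H_1,H_2$ to be a basis of~$\Cl(X)$.

This last fact is the equality $\alpha(X)=1$ of~\cite[Corollary~5.4]{KP}, for which an a priori reason is requested in~\cite[Remark~3.4]{KP}. Once it is known, the table follows from two intersection formulas, and the equations of~$\bX$ from a count of sections. We then smooth~$\bX$ by varying its equations.

The model for the basis statement is the theorem of Mori and Mukai on smooth Fano threefolds of Picard number~$2$ \cite[Theorem~5.1]{MM83}, whose proof uses $c_1c_2=24$. The use of flop-invariant intersection numbers goes back to Takeuchi~\cite{Ta89}. The link, the integer~$\alpha$, and the map to $Z_1\times Z_2$ are taken from~\cite{KP}. What we add is the use of~\eqref{eq:key} at fractional arguments and the direct derivation of the equations.

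\subsection{Notation and conventions}

The ground field~$\Bbbk$ is algebraically closed of characteristic~$0$. We use Riemann--Roch, Kawamata--Viehweg vanishing, and the cone theorem freely; see~\cite{KM}. Besides Mori's list of contractions, recalled in~\S\ref{ss:mori}, we use the following classification results.
\begin{itemize}
\item A smooth Fano threefold~$Z$ of Picard number~$1$ is $\PP^3$, $Q^3$, or $\rY_d$ with $d\le5$, or else it has index~$1$ and $(-K_Z)^3\le22$; see~\cite[\S12.2]{IP}.
\item A terminal threefold~$Z$ with $-K_Z=2H$, where $H$ is ample Cartier and $H^3=1$, is a sextic in~$\PP(1^3,2,3)$ with $H=\cO(1)$; see~\cite{Shin} and~\cite[\S2]{Pr}.
\item The tables of~\cite{MM81} serve only to name the smooth Fano threefolds that we find. In particular, \mm{3}{2} and~\mm{3}{5} are the only types of Picard number~$3$ with $(-K)^3=14$ and~$20$, respectively.
\end{itemize}

\section{Preliminaries}

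In this section $Y$ is a smooth projective threefold of Picard number~$2$ such that $A=-K_Y$ is nef and big, and $f\colon Y\to Z$ is a $K$-negative extremal contraction. We denote by~$H$ both the ample generator of~$\Pic(Z)$ and its pullback.

\subsection{Extremal contractions}\label{ss:mori}

The facts in this subsection are due to Mori~\cite{Mori}; see also \cite[\S3]{MM83} and \cite[\S1.4, \S4.1]{IP}. There is a rational curve~$\Upsilon$ contracted by~$f$ such that the sequence
\begin{equation}\label{eq:pic}
0\longrightarrow\ZZ H\longrightarrow\Pic(Y)\xrightarrow{\ \cdot\Upsilon\ }\ZZ\longrightarrow0
\end{equation}
is exact. The number $\mu=A\cdot\Upsilon$ is the {\sf index} of~$f$. With the labels of~\cite{KP}, the possibilities are as follows.
\begin{itemize}
\item \type{C_\mu}: a flat conic bundle over~$\PP^2$. Its discriminant~$\Delta$ is nonempty if $\mu=1$ and empty if $\mu=2$.
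\item \type{D_\mu}: a del Pezzo fibration over~$\PP^1$. It has degree at most~$6$ if $\mu=1$, has degree~$8$ if $\mu=2$, and is a $\PP^2$-bundle if $\mu=3$.
\item \type{B}: a contraction of a prime divisor~$F$, with discrepancy~$a$, onto a terminal Fano threefold~$Z$. There are four kinds:
\end{itemize}
\[
\begin{array}{l|l|c|c}
&&\mu&a\\ \hline
(\mathrm B_1^1)&\text{blowup of a smooth curve $\Gamma$ on a smooth $Z$}&1&1\\
(\mathrm B_2)&\text{blowup of a point on a smooth $Z$}&2&2\\
(\mathrm B_1^0)&\text{$F$ is a quadric with normal bundle $\cO(-1)$}&1&1\\
(\mathrm B_{1/2})&\text{$F\cong\PP^2$ with normal bundle $\cO(-2)$}&1&1/2
\end{array}
\]
In the last two kinds $f$ is the blowup of the only singular point of~$Z$, which is Gorenstein in type~\type{B_1^0}. For these two kinds we put $\kappa=a^3F^3$, so that $\kappa=2$ and~$\kappa=\frac12$, respectively.

Set $d=H^3$ and $s=A\cdot H^2$. Then $(d,s)=(0,2)$ in type~\type{C} and $(d,s)=(0,0)$ in type~\type{D}. In type~\type{B} we write $-K_Z\sim_\QQ rH$, so that
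\[
A=rH-aF,\qquad s=rd,\qquad V:=(-K_Z)^3=r^3d.
\]
We put $\delta=1$ in type~\type{B_{1/2}} and $\delta=0$ otherwise. The number~$2r$ is a positive integer, and so is~$r$ if $\delta=0$. Finally,
\begin{equation}\label{eq:numbers}
\begin{aligned}
A^2\cdot H&=r^2d-\deg\Gamma,\qquad A\cdot F^2=2\g(\Gamma)-2&&\text{in type }(\mathrm B_1^1),\\
A^2\cdot H&=12-\deg\Delta&&\text{in type }(\mathrm C),\\
A^2\cdot H&=\text{the degree of a fiber}&&\text{in type }(\mathrm D).
\end{aligned}
\end{equation}

\subsection{Hilbert polynomials}

We regard the Riemann--Roch expression
\begin{equation}\label{eq:rr}
\chi(Y,D)=\tfrac16D^3+\tfrac14A\cdot D^2+\tfrac1{12}(A^2+c_2)\cdot D+1
\end{equation}
as a polynomial on $\Pic(Y)\otimes\QQ$. By Serre duality, $\chi(Y,K_Y-D)=-\chi(Y,D)$ identically. Since $\mathbf Rf_*\cO_Y=\cO_Z$, the polynomial $P(t)=\chi(Y,tH)$ is the Hilbert polynomial of~$(Z,H)$. We call~$Z$ {\sf standard} if it is one of $\PP^1$, $\PP^2$, $\PP^3$, $Q^3$, $\rY_d$.

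\begin{lemma}\label{lem:hilbert}
{\rm(a)} If $f$ is birational and $w=u/r$, then
\begin{equation}\label{eq:hilbert}
P(-u)=(1-2w)\Bigl(1-\frac{Vw(1-w)}{12}\Bigr)+\frac{\delta w}{8}.
\end{equation}
Moreover, $P(-u)=0$ for every integer $u$ with $0<u<r$.

{\rm(b)} If $Z$ is standard, then $P(-u)>\frac1{12}$ for $0\le u\le\frac23$, and $P(-\frac13)>\frac13$.
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:rr} we have $P(rt)=\frac V6t^3+\frac V4t^2+ct+1$ for some~$c$. If $Z$ is Gorenstein, then $P(-r)=\chi(Z,K_Z)=-1$, so $12c=V+24$. In type~\type{B_{1/2}} the normal bundle sequence gives $c_2\cdot F=-3$. As $A\cdot c_2=24$ and $rH=A+\frac12F$, we get $12c=(A^2+c_2)\cdot rH=V+24-\frac32$. Substituting $t=-w$ proves~\eqref{eq:hilbert}. If $u$ is an integer with $0<u<r$, then $-uH$ has no sections, and it has no higher cohomology on~$Z$ because $-uH-K_Z$ is ample.

(b) For the five standard varieties, in the order listed,
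\[
P(-u)=(1-u)\bigl(1-\tfrac16u(\lambda-du)\bigr),\qquad\lambda=0,\ 3,\ 5,\ 7,\ 2d.
\]
On $[0,1]$ we have $\lambda-du\le10-5u$. So $P(-u)$ is bounded below by the decreasing function $(1-u)\bigl(1-\frac56u(2-u)\bigr)$, whose values at $\frac23$ and~$\frac13$ are $\frac7{81}$ and~$\frac{29}{81}$.
\end{proof}

\section{The Sarkisov link: first results}

\subsection{Notation}

From now on $X$ is as in Theorem~\ref{thm:main}. If $D$ is a Weil divisor that is not Cartier, the two small resolutions of~$X$ are $\Proj_X\bigoplus_{n\ge0}\cO_X(\pm nD)$; in particular, they are projective. Their exceptional curves $C_i\subset X_i$ have normal bundle~$\cO(-1)^{\oplus2}$, and $\sigma_i$ is the blowup of~$C_i$. Its exceptional divisor is $E\cong C_1\times C_2$, with $E|_E=\cO(-1,-1)$ and $E^3=2$. We identify
\[
\Pic(X_1)=\Cl(X)=\Pic(X_2).
\]
This group has rank~$2$, and $D\cdot C_2=-D\cdot C_1$ for every class~$D$ in it.

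Put $A=-K_X$. Then $-K_{X_i}=A$ and $-K_{\hX}=A-E$, and $C_i$ is the only curve on~$X_i$ on which $A$ vanishes. So $C_i$ spans one ray of the Mori cone of~$X_i$. The other ray is $K$-negative and defines the contraction~$f_i$ in~\eqref{eq:link}. We attach the subscript~$i$ to all the invariants of~$f_i$ introduced in Section~2. On~$\hX$, the symbol~$H_i$ always means the pullback under~$f_i\circ\sigma_i$.

The integers $e_i=H_i\cdot C_i$ are positive, and $H_1|_E=\cO(e_1,0)$, $H_2|_E=\cO(0,e_2)$. The classes $H_1,H_2\in\Cl(X)$ have movable multiples and have opposite signs on~$C_1$, so they are linearly independent. The curves contracted by~$f_i$ cover at least a divisor, so $H_2\cdot\Upsilon_1$ and $H_1\cdot\Upsilon_2$ are nonnegative. By~\eqref{eq:pic} both of these numbers equal
\[
\alpha:=[\Cl(X):\ZZ H_1+\ZZ H_2].
\]
Intersecting with $\Upsilon_1$, $\Upsilon_2$, and~$C_1$, we obtain
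\begin{equation}\label{eq:u}
A=u_1H_1+u_2H_2,\qquad u_1=\frac{\mu_2}{\alpha},\qquad u_2=\frac{\mu_1}{\alpha},\qquad \nu:=u_1e_1=u_2e_2.
\end{equation}
Finally, we put $w_i=u_i/r_i$ if $f_i$ is birational and $w_i=0$ otherwise, and
\[
p_i=P_i(-u_i),\qquad \tau=1-w_1-w_2.
\]

\subsection{The basic identity}

The next lemma is well known; compare~\cite[Lemma~7.4]{Fr}.

\begin{lemma}\label{lem:flop}
Let $D\in\Cl(X)\otimes\QQ$ and $n=D\cdot C_1$. Then $\sigma_2^*D=\sigma_1^*D+nE$ and
\[
\chi(X_2,D)=\chi(X_1,D)+\tfrac16(n-n^3),\qquad (D^3)_{X_2}=(D^3)_{X_1}-n^3.
\]
The products $A\cdot D\cdot D'$ are the same on $X_1$, on~$X_2$, and, for any lifts of $D$ and~$D'$, on~$\hX$.
\end{lemma}

\begin{proof}
The two pullbacks differ by a multiple of~$E$, which is found by restricting to~$E$. If $D$ is integral and $n\ge0$, adding one copy of~$E$ at a time gives
\[
\chi(X_2,D)-\chi(X_1,D)=\sum_{j=1}^n\chi\bigl(\cO_E(n-j,-j)\bigr)=\sum_{j=1}^n(n-j+1)(1-j)=\frac{n-n^3}6.
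\]
Both ends are polynomial in~$D$, so they agree for all~$D$. Their cubic parts give the formula for~$D^3$. The last assertion holds because $A|_E$ is trivial.
\end{proof}

In particular, relation~\eqref{eq:u} lifts to
\begin{equation}\label{eq:lift}
A=u_1H_1+u_2H_2+\nu E\qquad\text{on }\hX.
\end{equation}

\begin{proposition}\label{prop:key}
We have $p_1+p_2=\frac16(\nu-\nu^3)<\frac1{12}$.
\end{proposition}

\begin{proof}
Serre duality on~$X_1$ gives $p_1=-\chi(X_1,-u_2H_2)$. Since $-u_2H_2\cdot C_1=\nu$, Lemma~\ref{lem:flop} gives $p_2=\chi(X_1,-u_2H_2)+\frac16(\nu-\nu^3)$. Adding proves the equality. For $\nu>0$ we have $\nu-\nu^3\le2/(3\sqrt3)<\frac12$.
\end{proof}

\subsection{Numerical constraints}

The statements of this subsection remain true with the indices $1$ and~$2$ exchanged.

\begin{lemma}\label{lem:constraints}
{\rm(a)} We have $\tau>0$.

{\rm(b)} If $f_1$ has type~\type{B_2}, then $r_1\le2$. If also $\mu_2=1$, then $r_1=1$.

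{\rm(c)} If $Z_1$ is singular, then
\begin{equation}\label{eq:singular}
(1-w_1)^2V_1=u_2^2s_2+\kappa_1,\qquad \nu^3+\tau u_2^2s_2=\kappa_1w_1,
\end{equation}
and consequently
\begin{equation}\label{eq:volume}
V_1<\frac{\kappa_1}{(1-w_1)^2}\Bigl(1+\frac{w_1}{\tau}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
(a) The class $u_iH_i-w_iA$ equals $w_ia_iF_i$ or~$u_iH_i$, so it is represented by a nonzero effective $\QQ$-divisor on~$X$. The sum of these two classes is~$\tau A$.

(b) If $r_1\ge3$, then $Z_1$ is $\PP^3$ or~$Q^3$, so $H_1$ and~$H_1-F_1$ are independent nef classes. Then $A=(r_1-2)H_1+2(H_1-F_1)$ is ample on~$X_1$, although $A\cdot C_1=0$. If $r_1=2$, then $A=2(H_1-F_1)$ and $\mu_2$ is even.

(c) On~$X_1$ the class $D=u_2H_2$ equals $(1-w_1)r_1H_1-a_1F_1$, and $H_1|_{F_1}$ is trivial. We compute $A\cdot D^2$ and~$D^3$ on both sides of the flop. Lemma~\ref{lem:flop} gives
\[
(1-w_1)^2V_1-\kappa_1=u_2^2s_2,\qquad (1-w_1)^3V_1-\kappa_1=u_2^3d_2-\nu^3=w_2u_2^2s_2-\nu^3.
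\]
Eliminating~$V_1$ yields the second equation in~\eqref{eq:singular}. It implies $u_2^2s_2<\kappa_1w_1/\tau$, and~\eqref{eq:volume} follows.
\end{proof}

\begin{lemma}\label{lem:u=1}
Assume $u_1=u_2=1$ and put $b_i=s_i-d_i$. Then $\nu=e_1=e_2=1$ and $-K_{\hX}=H_1+H_2$. On~$\hX$ we have $H_1^2\cdot H_2=b_1$, $H_1\cdot H_2^2=b_2$, and
\begin{equation}\label{eq:form}
A\cdot H_1\cdot H_2=b_1+b_2+1,\qquad A^2\cdot H_i=s_i+b_1+b_2+1.
\end{equation}
\end{lemma}

\begin{proof}
If $f_i$ is birational, then $r_i>1$ because $w_i<1$. So $p_1=p_2=0$ in all cases. Proposition~\ref{prop:key} gives $\nu=1$, and~\eqref{eq:lift} becomes $A=H_1+H_2+E$. Now multiply this by $H_i^2$, by~$H_1\cdot H_2$, and by~$A\cdot H_i$, using $H_i^2\cdot E=0$ and $H_1\cdot H_2\cdot E=1$.
\end{proof}

For $\PP^1$, $\PP^2$, $\PP^3$, $Q^3$, and~$\rY_d$, respectively, the pair $(d_i,b_i)$ equals
\begin{equation}\label{eq:db}
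(0,0),\qquad(0,2),\qquad(1,3),\qquad(2,4),\qquad(d,d).
\end{equation}

We dispose of contractions of index~$3$ by the argument of~\cite[Proposition~3.8]{KP}.

\begin{lemma}\label{lem:mu3}
If $\mu_1=3$, then $X$ is the nodal quadric, $\alpha=1$, and the link is the first one in Table~\textup{\ref{table}}.
\end{lemma}

\begin{proof}
Write $X_1$ as the bundle of lines in $\cO\oplus\cO(-k)\oplus\cO(-l)$ over~$\PP^1$, with $k,l\ge0$. The relative hyperplane class is nef and vanishes on the section given by~$\cO$, so this section is~$C_1$. Its normal bundle is $\cO(-k)\oplus\cO(-l)$, whence $k=l=1$. Thus $X$ is the cone over $\PP^1\times\PP^1\subset\PP^3$, both~$f_i$ are $\PP^2$-bundles, and $A=3(H_1+H_2)$. The blowup of the vertex is the Fano threefold~\mm{3}{31}.
\end{proof}

\subsection{The class group}

The following is the main step of the proof.

\begin{theorem}\label{thm:alpha}
The classes $H_1,H_2$ form a basis of~$\Cl(X)$, that is, $\alpha=1$.
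\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mu3} we may assume $\mu_1,\mu_2\le2$. Suppose first that $\alpha>\max(\mu_1,\mu_2)$, so that $u_1,u_2\le\frac23$. We show that $p_1+p_2\ge\frac1{12}$, contrary to Proposition~\ref{prop:key}.

\subsubsection*{Case 1: $w_1,w_2\le\frac12$}
If $w_i=\frac12$, then $p_i\ge0$ by~\eqref{eq:hilbert}. Since $\tau>0$, this happens for at most one~$i$. By symmetry it is therefore enough to show that $w_1<\frac12$ implies $p_1\ge\frac1{12}$.

For standard~$Z_1$ this is Lemma~\ref{lem:hilbert}(b). Otherwise $f_1$ is birational and $w_1=\mu_2/(\alpha r_1)$. If $\delta_1=0$, then $2/w_1$ is an integer, so $w_1\le\frac25$. If $\delta_1=1$, then $4/w_1$ is an integer, so $w_1\le\frac49$. We claim that $V_1<28$. For smooth~$Z_1$ of index~$1$ we have $V_1\le22$. For singular~$Z_1$, the bound~\eqref{eq:volume} with $\tau\ge\frac12-w_1$ gives
\[
V_1<\frac{\kappa_1}{(1-w_1)^2(1-2w_1)},
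\]
and the right side is at most $\frac{250}9$ if $\delta_1=0$ and at most $\frac{729}{50}$ if $\delta_1=1$. Hence $V_1w_1(1-w_1)<7$, and~\eqref{eq:hilbert} gives
\[
p_1\ge\tfrac5{12}(1-2w_1)+\tfrac18\delta_1w_1\ge\tfrac1{12}.
\]

\subsubsection*{Case 2: one of the~$w_i$, say~$w_1$, exceeds~$\frac12$}
Then $\mu_2<\alpha r_1<2\mu_2$. The number $a_1F_1\cdot\Upsilon_2=\alpha r_1-\mu_2$ lies strictly between $0$ and~$2$, so $a_1\ne2$. Thus $\mu_1=1$ and $u_2=1/\alpha$. Since $2r_1$ is an integer and $\alpha>\mu_2$, there are five possibilities. The last row below lists the bound $p_1>1-2w_1+\delta_1w_1/8$, which follows from~\eqref{eq:hilbert}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
(\mu_2,\alpha,r_1)&(1,3,\frac12)&(2,3,1)&(2,5,\frac12)&(2,6,\frac12)&(2,7,\frac12)\\ \hline
w_1&\frac23&\frac23&\frac45&\frac23&\frac47\\
p_1>&-\frac14&-\frac13&-\frac12&-\frac14&-\frac1{14}
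\end{array}
\]

In the first column it suffices to show $p_2\ge\frac13$. Here $u_2=\frac13$ and $w_2<\frac13$, so $Z_2$ is either standard or singular with $r_2\ge\frac32$. In the standard case we apply Lemma~\ref{lem:hilbert}(b). In the singular case $w_2\le\frac29$ and $\tau\ge\frac19$. Then $V_2<10$ by~\eqref{eq:volume}, and $p_2\ge\frac59(1-\frac{10}{48})>\frac13$.

In the other four columns $\mu_2=2$. If $Z_2$ is $\PP^1$ or~$\PP^2$, then $p_2\ge1-\frac3{2\alpha}$, and so $p_1+p_2>\frac16$. Otherwise $f_2$ has type~\type{B_2}, and $r_2=1$ by Lemma~\ref{lem:constraints}(b). Then $w_2=1/\alpha$, and $\tau>0$ leaves only $\alpha\in\{6,7\}$. As $V_2\le22$, we get $p_2\ge\frac12(1-2w_2)\ge\frac13$, while $p_1>-\frac14$. This completes Case~2.

\smallskip
We have proved that $\alpha\le\max(\mu_1,\mu_2)$. It remains to exclude $\alpha=2$, where we may assume $\mu_1=2$. If $\mu_2=1$, then $H_1=2(A-H_2)$ by~\eqref{eq:u}, whereas $H_1$ is primitive by~\eqref{eq:pic}. If $\mu_2=2$, then $u_1=u_2=1$. A birational~$f_i$ then has type~\type{B_2} with $r_i=2$ and $w_i=\frac12$, by Lemma~\ref{lem:constraints}. So both~$Z_i$ are standard, and one of the contractions, say~$f_2$, is a fibration. By~\eqref{eq:numbers} the triple $(A^2\cdot H_2,s_2,b_2)$ is $(8,0,0)$ or $(12,2,2)$. Either way~\eqref{eq:form} gives $b_1=7$, which does not occur in~\eqref{eq:db}.
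\end{proof}

Thus $u_1=\mu_2$ and $u_2=\mu_1$. A class of degree~$0$ on~$C_1$ is Cartier on~$X$, so we also get $\iota(X)=\gcd(\mu_1,\mu_2)$.

\section{Classification of the links}

\subsection{Links with a contraction of index 2}

\begin{proposition}\label{prop:mu2}
If $\max(\mu_1,\mu_2)=2$, then $\hX$ is a Fano threefold of type \mm{3}{2}, \mm{3}{5}, or~\mm{3}{21}, and the link is the corresponding one in Table~\textup{\ref{table}}.
\end{proposition}

\begin{proof}
Neither contraction has type~\type{B_2}, since Lemma~\ref{lem:constraints}(b) would give $w_i\ge1$. One of the~$u_i$ equals~$2$, so $\nu$ is even. By Lemma~\ref{lem:hilbert}(a) we have $p_i=0$ unless $(Z_i,u_i)=(\PP^1,2)$, in which case $p_i=-1$. The number $\frac16(\nu-\nu^3)$ equals~$-1$ for $\nu=2$ and is at most~$-10$ for $\nu\ge4$. Hence $\nu=2$, and exactly one of the pairs $(Z_i,u_i)$, say the second, is $(\PP^1,2)$. Then $\mu_1=2$, so $f_1$ is a fibration and
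\[
(Z_1,u_1)=(\PP^1,1),\quad(\PP^2,1),\quad\text{or}\quad(\PP^2,2).
\]

By~\eqref{eq:lift} we have $A-2E=u_1H_1+2H_2$, and therefore $-2K_{\hX}=A+u_1H_1+2H_2$. This is a positive combination of three nef classes that form a basis of $\Pic(\hX)\otimes\QQ$, so it is ample. The same relation gives
\[
H_1^2\cdot H_2=\tfrac12s_1,\qquad A^3=16+3u_1^2s_1,\qquad A^2\cdot H_2=4+\tfrac12u_1^2s_1.
\]
In the three cases $f_2$ thus has degree $4$, $5$,~$8$, and $(-K_{\hX})^3=A^3-2$ equals $14$, $20$,~$38$. The first two values identify the types \mm{3}{2} and~\mm{3}{5}.

In the third case $H_1^2\cdot H_2=1$, so $\hX\to\PP^2\times\PP^1$ is a birational extremal contraction. As $54-38\ne8$, it blows up a smooth curve rather than a point. Its exceptional divisor is $G=K_{\hX}+3H_1+2H_2=H_1-E$. The curve has degree $-G^2\cdot H_1=1$ in~$\PP^2$ and degree $-G^2\cdot H_2=2$ over~$\PP^1$. This is the description of type~\mm{3}{21}.
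\end{proof}

\subsection{Links with two contractions of index 1}

\begin{proposition}\label{prop:mu1}
If $\mu_1=\mu_2=1$, then $-K_{\hX}=H_1+H_2$, and the invariants of the link are those in one of the last thirteen rows of Table~\textup{\ref{table}}.
\end{proposition}

\begin{proof}
We have $u_1=u_2=1$, so Lemma~\ref{lem:u=1} applies, and $r_i>1$ whenever $f_i$ is birational.

Suppose that one target, say~$Z_1$, is singular. By~\eqref{eq:singular} we have $1+\tau s_2=\kappa_1/r_1$. This forces $\kappa_1=2$, then $r_1=2$ and $s_2=0$, and then $V_1=8$. So $f_1$ has type~\type{B_1^0} and $(Z_1,Z_2)=(\rY_1^{\mathrm s},\PP^1)$.

Otherwise both targets are standard. If neither is a threefold, they form one of the pairs $(\PP^1,\PP^1)$, $(\PP^2,\PP^1)$, $(\PP^2,\PP^2)$. So assume that $f_1$ blows up a curve~$\Gamma_1$. Then $F_1=(r_1-1)H_1-H_2$ in~$\Cl(X)$, and \eqref{eq:numbers} and~\eqref{eq:form} give
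\[
\deg\Gamma_1=(r_1-1)^2d_1-b_2-1,\qquad
2\g(\Gamma_1)=
\begin{cases}
d_2-b_2,&Z_1=\rY_d,\\
6+d_2-3b_2,&Z_1=Q^3,\\
14+d_2-5b_2,&Z_1=\PP^3.
\end{cases}
\]
The targets are not both of the form~$\rY_d$, since $\tau>0$. We now impose $\g(\Gamma_1)\ge0$, using~\eqref{eq:db}. If $Z_1=\rY_d$, then $Z_2=\PP^1$, and $d\ge2$ because $\deg\Gamma_1=d-1$. If neither target is of the form~$\rY_d$, then either $Z_1=Q^3$ and $Z_2\in\{\PP^1,\PP^2\}$, or $Z_1=\PP^3$ and $Z_2\in\{\PP^1,\PP^2,\PP^3\}$.

These are the thirteen pairs in the table, and the displayed formulas give the listed curves. By~\eqref{eq:form}, a del Pezzo fibration~$f_2$ has degree $b_1+1$, and a conic bundle~$f_2$ has discriminant of degree $7-b_1$; the same holds with the indices exchanged. Finally, the genus is given by
\[
2\g(X)-4=(H_1+H_2)^3=d_1+d_2+3b_1+3b_2.\qedhere
\]
\end{proof}

\subsection{Genus 2}

\begin{proposition}\label{prop:g2}
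If $\mu_1=\mu_2=1$ and $Z_1=Z_2=\PP^1$, then $X$ is as in Theorem~\textup{\ref{thm:main}(iii)}.
\end{proposition}

\begin{proof}
The class $N=-K_{\hX}=H_1+H_2$ is base point free and not big, and $A^3=2$. The morphism $\hX\to S=\PP^1\times\PP^1$ maps~$E$ isomorphically onto~$S$. Its general fiber has trivial canonical class, and it is connected because its $A$-degree is $A\cdot H_1\cdot H_2=1$. So this is an elliptic fibration with section~$E$, and we construct its Weierstrass equation. Put
\[
T=\bigoplus_{n\ge0}H^0(S,\cO(n,n))=\Bbbk[t_0,\dots,t_3]/(t_0t_3-t_1t_2),\qquad
R=\bigoplus_{n\ge0}H^0(X,nA).
\]
Then $T_n\subset R_n=H^0(\hX,nN+nE)$. By Riemann--Roch and vanishing, $R$ has Hilbert series $(1+t^3)/(1-t)^4$. In particular, $\dim R_2=10$ and $\dim R_3=21$.

A function on an elliptic curve with at most one simple pole is constant. Hence $H^0(nN+E)=T_n$. Since $\dim T_2=9$, some $y\in R_2$ has a pole of order exactly~$2$ along~$E$. Next,
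\[
h^0(3N+2E)\le\dim T_3+h^0(\cO_E(1,1))=20,
\]
so some $z\in R_3$ has a pole of order exactly~$3$. The monomials $y^j$ and~$y^jz$ have distinct pole orders, so they are linearly independent over~$T$. The module $T[y]\oplus T[y]z$ has the same Hilbert series as~$R$, and therefore equals~$R$. Thus $R$ is the quotient of~$T[y,z]$ by one relation of degree~$6$, which expresses~$z^2$. Since $X=\Proj R$, the assertion follows.
\end{proof}

\section{Complete intersections and smoothings}

\subsection{The equations of the anticanonical model}

Assume that the link is in the middle block of Table~\ref{table}. Then $-K_{\hX}=H_1+H_2$ is nef, and it is big because its cube is $2\g(X)-4>0$. Consider the morphism
\[
\psi=(f_1\circ\sigma_1,\,f_2\circ\sigma_2)\colon\hX\longrightarrow Z_1\times Z_2,\qquad W=\psi(\hX).
\]
Since $-K_{\hX}=\psi^*\cO(1,1)$, the Stein factorization of~$\psi$ is $\hX\to\bX\to W$. The variety~$\bX$ has canonical Gorenstein singularities, and $-K_{\bX}=H_1+H_2$. As $W$ maps onto both factors, it lies in no divisor of bidegree $(1,0)$ or~$(0,1)$. So every divisor of bidegree~$(1,1)$ containing~$W$ is prime.

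\begin{lemma}\label{lem:rank}
If $Z_1=Z_2=\PP^k$ with $k\in\{2,3\}$, then every nonzero bilinear form vanishing on~$W$ has rank at least~$3$.
\end{lemma}

\begin{proof}
Rank~$1$ has just been excluded. A form of rank~$2$ gives an equality $y_0/y_1=z_0/z_1$ of rational functions on~$X$, where $y_0,y_1$ and $z_0,z_1$ are pairs of independent linear forms on $Z_1$ and~$Z_2$. Each~$f_i$ is a conic bundle or the blowup of a quintic curve, so a pencil of hyperplanes pulls back to a pencil without fixed components on~$X_i$. The divisor of zeros of our function therefore has class~$H_1$ and also class~$H_2$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:ci}
The variety~$\bX$ is as described in Theorem~\textup{\ref{thm:table}}.
\end{proposition}

\begin{proof}
If $(Z_1,Z_2)=(\PP^2,\PP^1)$, then $\psi$ has degree $b_1=2$. So $\bX$ is a normal double cover of $\PP^2\times\PP^1$, and the Hurwitz formula gives the bidegree~$(4,2)$ of its branch divisor.

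In the other cases we first show that $\psi$ is birational onto~$W$ and that $W$ is a complete intersection of the listed bidegrees. Birationality is clear if $\dim Z_1=3$.

\subsubsection*{The pair $(\PP^2,\PP^2)$}
The cycle $\psi_*[\hX]$ has bidegree~$(2,2)$. If $\psi$ were not birational, $W$ would have bidegree~$(1,1)$. But $W$ contains~$\psi(E)$, which is a product of two lines. The $3\times3$ matrix of its equation would then have a zero $2\times2$ block, and hence rank at most~$2$. This contradicts Lemma~\ref{lem:rank}.

\subsubsection*{The pairs with $\dim Z_1=3$ and $Z_2=\PP^1$}
Since $F_1\cdot\Upsilon_1=-1$, sequence~\eqref{eq:pic} shows that $\Cl(Z_1)=\ZZ H_1$, also when $Z_1=\rY_1^{\mathrm s}$. So $W$ is a Cartier divisor. Its bidegree is $(r_1-1,1)$, because $H_1^3=d_1$ and $H_1^2\cdot H_2=(r_1-1)d_1$ on~$\hX$.

\smallskip
For the remaining three pairs we count equations, using $h^0(\hX,H_1+H_2)=\g(X)+1$.

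\subsubsection*{The pair $(Q^3,\PP^2)$}
There are at least $15-13=2$ independent equations of bidegree~$(1,1)$. They define distinct prime divisors, whose intersection has dimension~$3$.

\subsubsection*{The pair $(\PP^3,\PP^2)$}
Since $12-11=1$, there is an equation~$q$ of bidegree~$(1,1)$, and it is irreducible. Riemann--Roch and vanishing on~$\hX$ give
\[
h^0(2H_1+H_2)=h^0(H_1)+2+\tfrac12(H_1+H_2)\cdot(2H_1+H_2)^2=4+2+19=25.
\]
So there are at least $30-25=5$ independent equations of bidegree~$(2,1)$. The multiples of~$q$ span only four dimensions. Any other equation, together with~$q$, defines a scheme of dimension~$3$.

\subsubsection*{The pair $(\PP^3,\PP^3)$}
There are $16-13=3$ independent bilinear equations $q_1,q_2,q_3$. We use the familiar Jacobian count for systems of forms, as in~\cite{Bi}. At a point of~$\Bbbk^4\times\Bbbk^4$ where the differentials~$dq_j$ are dependent, some member of the net has a critical point. By Lemma~\ref{lem:rank}, the critical locus of each member has dimension at most~$2$. So all such points lie in a set of dimension at most~$4$. Away from this set the common zero locus is smooth of dimension~$5$. Hence the~$q_j$ define a subscheme of $\PP^3\times\PP^3$ of dimension~$3$.

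\smallskip
In these three cases $W$ thus lies in a three-dimensional complete intersection of the listed bidegrees. Its degree with respect to~$\cO(1,1)$ is $20$, $16$, and~$20$, respectively, and this equals $(H_1+H_2)^3=\deg W$. A complete intersection has no embedded components, so it coincides with~$W$.

It remains to see that $W$ is normal. We use subadjunction, as is done in~\cite{CKMS} for the pair $(\PP^2,\PP^2)$. In every case $W$ is Gorenstein, and adjunction gives $\omega_W=\cO_W(-1,-1)$. The pullback of~$K_W$ to the normalization~$\bX$ is $K_{\bX}$ plus the conductor divisor. As $K_{\bX}=-H_1-H_2$, the conductor divisor is linearly trivial, and hence zero. So $W$ is regular in codimension~$1$. By Serre's criterion it is normal, and $\bX=W$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:contractions}, and~\ref{thm:table}}

If some $\mu_i>1$, then Lemma~\ref{lem:mu3} and Proposition~\ref{prop:mu2} give case~(i) and the first block of the table. Otherwise Proposition~\ref{prop:mu1} applies, and the last row gives case~(iii) by Proposition~\ref{prop:g2}. So assume that the link is in the middle block. We know that $-K_{\hX}$ is nef and big, and Proposition~\ref{prop:ci} describes~$\bX$.

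\subsubsection*{Existence of a smoothing}
We deform the equations of~$\bX$, or its branch divisor, to general ones. If $Z_1=\rY_1^{\mathrm s}$, we also deform the sextic equation of $Z_1\subset\PP(1^3,2,3)$. This gives a flat family over a curve. Its general fiber~$X'$ is smooth by Bertini's theorem, and $-K_{X'}=H_1+H_2$ is ample. When $Z_1=\rY_1^{\mathrm s}$, smoothness holds because $X'$ is the blowup of a smooth~$\rY_1$ along the smooth intersection of two general members of~$|H_1|$. This is type~\mm{2}{1}.

\subsubsection*{The contractions of~$X'$}
In the other rows, $\Pic(X')=\ZZ H_1\oplus\ZZ H_2$ by the Lefschetz theorem, and the two projections are the extremal contractions~$f'_i$. They have index~$1$ by~\eqref{eq:pic}, and their targets are smooth. So $f'_i$ has the same type as~$f_i$. The intersection numbers of $H_1,H_2$ on~$X'$ are those on~$\hX$. Writing $A'=-K_{X'}$, we thus have
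\[
A'\cdot H_i^2=s_i=A\cdot H_i^2,\qquad A'\cdot H_1\cdot H_2=b_1+b_2=A\cdot H_1\cdot H_2-1.
\]
If $f_i$ is birational, the exceptional divisors $F_i$ and~$F'_i$ both have class $(r_i-1)H_i-H_j$, where $\{i,j\}=\{1,2\}$. Therefore
\[
A^2\cdot H_i=A'^2\cdot H_i+1,\qquad A\cdot F_i^2=A'\cdot F_i'^2-2(r_i-1).
\]
By~\eqref{eq:numbers}, these equalities are assertions (a)--(c) of Theorem~\ref{thm:contractions} for~$X'$.

\subsubsection*{The type of~$X'$}
If $Z_2=\PP^1$ and $Z_1$ is $\rY_2$, $\PP^3$, $\rY_3$, $Q^3$, $\rY_4$, or~$\rY_5$, then $X'$ is the blowup of~$Z_1$ along an intersection of two members of $|(r_1-1)H_1|$. This describes type~\mm{2}{m} with $m=3,4,5,7,10,14$, respectively. The double cover of $\PP^2\times\PP^1$ has type~\mm{2}{2}, and the divisor in $\PP^2\times\PP^2$ has type~\mm{2}{6}. In the three remaining rows, assertion~(a) shows that $X'$ is the blowup of a curve of genus~$5$ and degree~$7$ in~$\PP^3$, of genus~$3$ and degree~$6$ in~$\PP^3$, or of genus~$2$ and degree~$6$ in~$Q^3$. These are the types \mm{2}{9}, \mm{2}{12}, and~\mm{2}{13}.

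If $-K_{\hX}$ were ample, $\bX=\hX$ would be a smooth Fano threefold of Picard number~$3$ deforming to one of Picard number~$2$, which is impossible. So we are in case~(ii). This proves Theorems~\ref{thm:main} and~\ref{thm:table}.

\subsubsection*{Arbitrary smoothings}
Let $m\ge2$ and let $\cX\to(B,o)$ be any smoothing of~$\bX$. The noncentral fibers are deformation equivalent, so we may replace~$B$ by an \'etale neighborhood of~$o$. We have
\[
H^j(\bX,kH_1+lH_2)=0\qquad\text{for $j>0$ and $k,l\ge0$}.
\]
Hence the line bundles~$H_i$ extend to~$\cX$, the relation $-K=H_1+H_2$ persists, and the sections of these bundles extend. The~$H_i$ are globally generated. Their relative section rings thus define morphisms $\cX\to\cZ_i$, where $\cZ_i$ is flat over~$B$ with central fiber~$Z_i$. Since $Z_i$ is smooth, we may assume $\cZ_i$ smooth over~$B$.

Near~$o$, the morphism $\cX\to\cZ_1\times_B\cZ_2$ is a closed embedding or a double cover, as it is on the central fiber. For a double cover, the bidegree of the branch divisor is again given by the Hurwitz formula. For an embedding, let $(k,l)$ be the bidegree of one of the equations of~$\bX$. The Koszul complex shows that
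\[
H^0(Z_1\times Z_2,\cO(k,l))\longrightarrow H^0(\bX,kH_1+lH_2)
\]
is surjective. So the equations extend to equations of~$\cX$, and these cut out the nearby fibers. In both cases the nearby fibers belong to the deformation family of the threefold~$X'$ considered above. This proves Theorem~\ref{thm:contractions}.\qed

\end{document}
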